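\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\cD{{\cal D}}
\def\cL{{\cal L}}
\def\tr{{\rm tr}\,}
\def\dv{{\rm div}\,}
\def\e{{\rm e}}
\begin{document}

\begin{center}
{\Large\bf THE BIRKHOFF THEOREM\\[.5ex] WITH ARBITRARY KALUZA-KLEIN FIELDS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip2ex

{\bf ABSTRACT}

\bigskip\noindent
The multidimensional Birkhoff theorem of Bronnikov and Melnikov is extended to arbitrary closed internal spaces and arbitrary off-diagonal metric components, with no symmetry assumed. If the internal metric is constant along the level lines of its volume, the remaining two-dimensional metric has a Killing vector. If in addition there is a nondegenerate horizon, or $D\le4$, or a condition holds on a single fibre, then all massive Kaluza-Klein vector modes vanish. The full metric then has an extra Killing vector, locally on an open dense set, and globally if it is analytic. An exact wave shows that massive modes can otherwise survive for every $D\ge5$. For gauge groups acting by isometries, a global Killing vector is obtained in any signature, including the case of a null gradient.

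\section{INTRODUCTION}

By Birkhoff's theorem \cite{Bir}, a spherically symmetric vacuum field has one more Killing vector than was assumed. Versions for other three-parameter groups and for various sources are given in \cite{GBB,BK}. Bronnikov and Melnikov \cite{BM} treated a chain of internal spaces over a two-dimensional base, each space with its own scale factor. They proved staticity under three conditions: the gradient of the logarithmic volume factor $\rho$ is not null, all scale factors are functions of $\rho$, and the source is suitably restricted. They left open the case of off-diagonal metric components (\cite{BM}, item 4.8).

Later work has mainly concerned a single scale factor. Schmidt \cite{Sch} gave a coordinate-free proof in any dimension and signature. An and Wong \cite{AW} extended it to sources whose base components are pure trace, and null gradients with other sources were studied in \cite{BKS}. A global theorem in spherical symmetry has recently been proved in \cite{Tuu}. Off-diagonal terms have been included for circularly symmetric three-dimensional gravity \cite{AMZ}, and gauge fields for two-dimensional dilaton gravity \cite{2D}. In all these results the dependence on the internal coordinates is fixed in advance by a symmetry or a product structure.

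Here that dependence is left free. The off-diagonal components are then gauge fields of the whole diffeomorphism group of the internal space. Besides the usual massless fields, directed along internal Killing vectors, they contain an infinite tower of massive ones. The latter obey a wave equation, so the usual argument does not apply. We show that the nonlinear equations nevertheless force the base to be static and, under mild further assumptions, eliminate the whole tower. To our knowledge this is the first Birkhoff theorem of such generality.

Section 2 contains this result (Theorem 1) and a companion for massless gauge fields (Theorem 2). The latter includes Theorem 1 of \cite{BM} and answers the question raised there. Section 3 lists special cases. Section 4 discusses the hypotheses, an exceptional wave, and what remains open.

\section{THEOREMS}

Let $V^D=\Delta\times\Sigma$, where $\Delta$ is a simply connected surface and $\Sigma$ is a connected manifold of dimension $N=D-2\ge1$. Consider the smooth metric
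\begin{equation}\label{met}
ds_D^2=g_{ab}(x)\,dx^adx^b+h_{mn}(x,y)\,(dy^m+A^m_adx^a)(dy^n+A^n_bdx^b),
\end{equation}
where $g_{ab}$ has any signature and $A^m_a(x,y)$ is arbitrary. We write the Einstein equations as
\begin{equation}\label{EE}
R_{AB}=S_{AB}\equiv T_{AB}-g_{AB}T^C_C/(D-2).
\end{equation}
Spheres have positive curvature, and a cosmological term is included in $T_{AB}$.

The horizontal vectors $X_a=\partial_a-A_a^m\partial_m$ define a vertical vector $\Phi$, the Kaluza-Klein field strength, by
\[
[X_a,X_b]=-\varepsilon_{ab}\Phi ,
\]
where $\varepsilon_{ab}$ is the area form of $g_{ab}$. Let $\cD_a$ act as the Lie derivative along $X_a$ on fibre indices and as the Levi-Civita derivative $\nabla_a$ on base indices. Put
\[
k_a=\tfrac12h^{-1}\cD_ah,\qquad \theta_a=\tr k_a,\qquad s=\tfrac12h^{-1}\cL_\Phi h .
\]
Thus $k_a$ and $s$ are symmetric endomorphisms, and $s=0$ means that $\Phi$ has no massive part. We write $\Phi^\flat=h\Phi$ and $s(Y,Z)=h(sY,Z)$, and similarly for $k_a$. Barred symbols, norms, dot products and div refer to the fibre.

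O'Neill's formulas for a submersion (\cite{Bes}, Proposition 9.36; see \cite{Cho} for the gauge-theoretic form) give, in any signature,
\begin{align}
R_{ab}&=(K-\tfrac12\sigma|\Phi|^2)g_{ab}-\cD_{(a}\theta_{b)}-\tr(k_ak_b),\label{Rab}\\
R_{am}&=\bigl[\dv k_a-\bar d\theta_a+\tfrac12\varepsilon_a{}^b(\cD_b+\theta_b)\Phi^\flat\bigr]_m,\label{Ram}\\
R^m_n&=\bigl[\overline{\rm Ric}-(\cD^a+\theta^a)k_a+\tfrac12\sigma\,\Phi\otimes\Phi^\flat\bigr]^m_n .\label{Rmn}
\end{align}
Here $K$ is the Gaussian curvature of $g_{ab}$ and $\sigma$ is the sign of its determinant.

For a function $\rho$ on $\Delta$ with $d\rho\ne0$, put
\[
\rho_a=\partial_a\rho,\qquad \xi^a=\varepsilon^{ab}\rho_b,\qquad f=\rho^a\rho_a .
\]
The vector $\xi$ is tangent to the level lines of $\rho$. We call it timelike if $g(\xi,\xi)<0$. When $\xi^a\cD_ah=0$, we have $k_a=\rho_a\kappa$ with a smooth $\kappa$, and we set
\[
\tau=\tr\kappa,\qquad J=\dv\kappa-\bar d\tau .
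\]

\medbreak\noindent{\bf Theorem 1.}\ \
{\sl Let the metric \eqref{met} obey \eqref{EE}, with $\Sigma$ compact without boundary and $h$ positive definite. Let $\e^\rho$ be the volume of the fibre. Suppose that}
\begin{description}
\item[(A)] {\sl $d\rho\ne0$ in $\Delta$, and $df\ne0$ wherever $f=0$} (horizons are allowed but are nondegenerate);
\item[(B)] $\xi^a\cD_ah=0$;
\item[(C)] {\sl $S_{ab}=\lambda_1g_{ab}+\lambda_2\rho_a\rho_b$, $S_{am}=0$ and $S^m_n=\lambda_3\delta^m_n$, where the $\lambda_i$ are functions on $\Delta$ with $\xi(\lambda_i)=0$} (for instance, vacuum with any cosmological constant).
\end{description}
{\sl Then the following statements hold.}
\begin{description}
\item[(i)] {\sl The metric $g_{ab}$ has a nowhere vanishing Killing vector $\zeta$, proportional to $\xi$, in the whole of $\Delta$.}
\item[(ii)] {\sl Assume one of the following: $\xi$ is not timelike at some point; $D\le4$; or $s=0$ or $J=0$ on some single fibre. Then $s=0$ and $J=0$ everywhere.}
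\item[(iii)] {\sl In that case each point of an open dense subset of $\Delta$ has a neighbourhood $\Delta'$ such that \eqref{met} has a Killing vector on $\Delta'\times\Sigma$ projecting onto $\zeta$. If the metric is real-analytic, or if $\Phi$ vanishes on one fibre, one can take $\Delta'=\Delta$.}
\end{description}

\medbreak\noindent{\bf Theorem 2.}\ \
{\sl Let the metric \eqref{met} obey \eqref{EE}, with $\Sigma$ not necessarily compact and $h$ of any signature. Let the $A_a(x)$ belong to a Lie algebra $\mathfrak g$ of vector fields on $\Sigma$ which are Killing vectors of every $h(x)$. Suppose that Condition B holds for some function $\rho$, and that}
\begin{description}
\item[(A$'$)] {\sl $d\rho\ne0$ in $\Delta$, and $\tau$ does not vanish identically on any fibre;}
\item[(C$'$)] {\sl $S_{ab}-Q\rho_a\rho_b$ is proportional to $g_{ab}$ for a smooth $Q$ with $\xi^a\cD_aQ=0$, and $S_{am}=\rho_aJ_m$.}
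\end{description}
{\sl Then \eqref{met} has a Killing vector on the whole of $V^D$, projecting onto a nowhere vanishing multiple of $\xi$.}
\medbreak

Both proofs use the trace-free part of \eqref{Rab}. Denoting trace-free parts by a circle, and putting $Q=\lambda_2$ in Theorem 1, we have
\begin{equation}\label{TF}
\bigl[\tau\nabla_a\nabla_b\rho+\rho_{(a}\cD_{b)}\tau+(\tr\kappa^2+Q)\rho_a\rho_b\bigr]^\circ=0 .
\end{equation}
We also need two lemmas. The first is the argument of \cite{Sch,AW} with an integrating factor.

\medbreak\noindent{\bf Lemma 1.}\ \
{\sl If $(\nabla_a\nabla_b\rho+w\rho_a\rho_b)^\circ=0$ for a smooth function $w$ on $\Delta$ with $\xi(w)=0$, then $g_{ab}$ has a Killing vector $\zeta=\e^\Omega\xi$, where $d\Omega=w\,d\rho$.}
\medbreak

{\it Proof.}\ The form $w\,d\rho$ is closed, so $\Omega$ exists. The tensor $\nabla_a(\e^\Omega\rho_b)$ is proportional to $g_{ab}$. Hence $\nabla_a\zeta_b$ is proportional to $\varepsilon_{ab}$.

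\medbreak\noindent{\bf Lemma 2.}\ \
{\sl Let $\zeta$ be as in Lemma 1, let Condition B hold, and let $\xi^a\cD_a\Phi=0$. Suppose that over a simply connected $\Delta'\subset\Delta$ there is a vector bundle $\mathfrak c$ of finite rank, preserved by $\cD_a$, such that $\mathfrak c_x$ contains $\Phi(x)$ and consists of Killing vectors of $h(x)$ commuting with $\Phi(x)$. Then \eqref{met} has a Killing vector on $\Delta'\times\Sigma$ projecting onto $\zeta$.}
\medbreak

{\it Proof.}\ The curvature of $\cD$ is $-\varepsilon_{ab}\cL_\Phi$, which vanishes on $\mathfrak c$. So $\mathfrak c$ has a parallel frame $Y_I$, and $\Phi=\varphi^IY_I$ with $\xi(\varphi^I)=0$. The form $\chi_a=\varepsilon_{ab}\zeta^b$ is a constant multiple of $\e^\Omega\rho_a$, so each $\varphi^I\chi$ is closed. Put
\[
W=Y_I\int\varphi^I\chi,\qquad \Xi=\zeta^aX_a+W .
\]
The vertical part of $[\Xi,X_a]$ is $\chi_a\Phi-\cD_aW=0$. Hence $\Xi$ preserves the horizontal and vertical distributions. It preserves $g_{ab}$ because $\zeta$ does. It preserves $h$ because $\zeta^ak_a=0$ and $\cL_Wh=0$. Thus $\Xi$ is a Killing vector.

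\medbreak
{\it Proof of Theorem 1.}

\smallskip
{\it Step 1. The equations.}\ By Condition A, the set $f\ne0$ is dense. Near any of its points choose coordinates in which
\[
g_{ab}dx^adx^b=\eta_u\e^{2\alpha}du^2+\eta\,\e^{2\gamma}dv^2,\qquad \rho=\rho(u),\qquad \varepsilon_{uv}=\e^{\alpha+\gamma},
\]
with $\eta_u,\eta=\pm1$. Let $\cD_1$ and $\cD_0$ be the Lie derivatives along $\e^{-\alpha}X_u$ and $\e^{-\gamma}X_v$. A dot will mean $\cD_0$, and angle brackets the mean value over a fibre. Put
\[
k=\e^{-\alpha}k_u,\qquad \theta=\tr k,\qquad p=\cD_1\gamma,\qquad q=\dot\alpha,\qquad \Theta=\langle\theta\rangle=\cD_1\rho\ne0 .
\]
Condition B reads $\dot h=0$, so $\cD_0$ commutes with $\bar\nabla$ and with the lowering of indices. We have
\begin{equation}\label{com}
\cD_0\cD_1-\cD_1\cD_0=p\,\cD_0-q\,\cD_1+\cL_\Phi .
\end{equation}

Applied to $h$, this gives $\dot k+qk=s$, whose trace is $\dot\theta+q\theta=\dv\Phi$. The equation $R_{uv}=0$ reads $\dot\theta=q\theta$. Therefore $2q\theta=\dv\Phi$, and averaging gives $q=0$. We may thus take $\alpha=0$, and then
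\[
\dot\theta=0,\qquad \tr s=\dv\Phi=0,\qquad \dot k=s,\qquad K=-\eta_u(\cD_1p+p^2).
\]
In particular, $f$ depends only on $u$.

Put $\psi=\dot\Phi$, so that $\dv\psi=0$, and let $c_1,c_2,\ldots$ denote functions of $u$ alone. The $vv$, mixed and fibre components of \eqref{EE} become
\begin{gather}
\cD_1p+p^2+p\theta+\tfrac12\eta|\Phi|^2=c_1,\label{e1}\\
\psi^\flat=-2\eta(\dv k-\bar d\theta)=-2\eta\Theta J,\qquad (\cD_1+\theta)\Phi^\flat=0,\label{e2}\\
(\cD_1+\theta+p)k-\tfrac12\eta\,\Phi\otimes\Phi^\flat=\eta_u(\overline{\rm Ric}-\lambda_3).\label{e3}
\end{gather}
We shall also use
\begin{equation}\label{aux}
\cD_1\Phi=-(2k+\theta)\Phi,\qquad \cL_\Phi\Phi^\flat=2(s\Phi)^\flat .
\end{equation}

\smallskip
{\it Step 2. We have $\dot p=0$.}\ Applying $\cD_0$ to \eqref{e3} and using \eqref{com}, we get
\begin{equation}\label{ds}
(\cD_1+\theta+2p)s+\cL_\Phi k+\dot p\,k=\tfrac12\eta\,(\Phi\otimes\psi^\flat+\psi\otimes\Phi^\flat).
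\end{equation}
Its trace is
\begin{equation}\label{trs}
\Phi(\theta)+\dot p\,\theta=\eta\,\Phi\cdot\psi .
\end{equation}
Applying $\cD_0$ to \eqref{e1} shows that $\dot p\,\theta+\eta\,\Phi\cdot\psi$ is constant on each fibre. By \eqref{trs} this quantity equals $\Phi(\theta)+2\dot p\,\theta$, whose mean value is $2\dot p\,\Theta$. Hence
\begin{equation}\label{mp}
\Phi(\theta)=2\dot p\,(\Theta-\theta).
\end{equation}

Suppose that $\dot p\ne0$ in a coordinate rectangle. The left side of \eqref{mp} vanishes at the maximum and at the minimum of $\theta$ on each fibre, so $\theta=\Theta(u)$. Then \eqref{e1} shows that $m=|\Phi|^2$ is constant on each fibre. Equation \eqref{trs} becomes $\eta\dot m=2\Theta\dot p$. Together with \eqref{e1}, this gives
\[
\eta m=2\Theta p+c_2,\qquad \cD_1p=-p^2-2\Theta p+c_3 .
\]
By \eqref{e2} and \eqref{aux}, $\cD_1m=-2k(\Phi,\Phi)-2\Theta m$. Thus $k(\Phi,\Phi)$ is constant on each fibre, and
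\begin{equation}\label{quad}
\eta\,k(\Phi,\Phi)=\Theta p^2+c_4p+c_5 .
\end{equation}

We now compute the same quantity from \eqref{ds}. We have $s(\Phi,\Phi)=\frac12\Phi(m)=0$. Apply $\cD_1$ to this identity, and $\cL_\Phi$ to the function $k(\Phi,\Phi)$, which is constant on fibres. By \eqref{e2} and \eqref{aux}, the results are
\[
\Phi^\flat\bigl((\cD_1s)\Phi\bigr)=2s(\Phi,k\Phi),\qquad
\Phi^\flat\bigl((\cL_\Phi k)\Phi\bigr)=-2s(\Phi,k\Phi).
\]
These two terms cancel when \eqref{ds} is contracted with $\Phi^\flat$ and $\Phi$. What remains is
\[
\dot p\,k(\Phi,\Phi)=\eta m\,\Phi\cdot\psi=m\Theta\dot p .
\]
Hence $\eta\,k(\Phi,\Phi)=\Theta(2\Theta p+c_2)$. Comparing with \eqref{quad}, we see that $p$ solves a quadratic equation whose coefficients depend only on $u$, with leading coefficient $\Theta\ne0$. This contradicts $\dot p\ne0$.

\smallskip
{\it Step 3. Proof of {\rm(i)}.}\ Since $\rho_a=\langle\theta_a\rangle$, we have $\int_\Sigma\tau=\e^\rho$, that is, $\langle\tau\rangle=1$. Differentiation gives $\langle\cD_a\tau\rangle=(1-\langle\tau^2\rangle)\rho_a$. The mean value of \eqref{TF} is therefore the equation of Lemma 1, with
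\[
w=1+\lambda_2+\langle\tr\kappa^2-\tau^2\rangle .
\]
This function is smooth in all of $\Delta$. In the coordinates of Step 1 the equation gives $\rho''-p\rho'+w\rho'^2=0$, so $w=w(u)$ by Step 2. By continuity, $\xi(w)=0$ and $\xi(f)=0$ throughout $\Delta$. Lemma 1 now proves (i).

\smallskip
{\it Step 4. An integral identity and its propagation.}\ Equations \eqref{trs} and \eqref{mp} now give
\begin{equation}\label{orth}
\Phi(\theta)=0,\qquad \Phi\cdot\psi=0 .
\end{equation}
By \eqref{e2}, $\dot\psi^\flat=-2\eta\,\dv s$. Differentiating $\Phi\cdot\psi=0$, we obtain
\begin{equation}\label{pt}
|\psi|^2=2\eta\,(\dv s)(\Phi)=2\eta\,\bigl[\dv(s\Phi)-|s|^2\bigr],
\end{equation}
and so
\begin{equation}\label{vir}
E\equiv\int_\Sigma|\psi|^2=-2\eta\int_\Sigma|s|^2 .
\end{equation}
Where $\xi$ is spacelike ($\eta=1$), it follows that $s=0$ and $J=0$. Where $\xi$ is timelike ($\eta=-1$), the conditions $E=0$, $s=0$ and $J=0$ on a fibre are equivalent.

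Let $\eta=-1$. Since $2\dot s=h^{-1}\cL_\psi h$, integration by parts and \eqref{vir} give
\[
\dot E=4\int_\Sigma(\dv s)(\psi)=-4\int_\Sigma\tr(s\dot s)=-\dot E ,
\]
so $\dot E=0$. Applying $\cD_0$ to the second equation in \eqref{e2} gives
\[
(\cD_1+\theta+p)\psi^\flat=-2(s\Phi)^\flat .
\]
Consequently
\[
\cD_1E+2pE=-\int_\Sigma\bigl[\theta|\psi|^2+2k(\psi,\psi)+4s(\Phi,\psi)\bigr].
\]
By \eqref{vir} and the Cauchy-Schwarz inequality, the right side is at most $CE$ in absolute value, where $C=\max_\Sigma(|\theta|+2|k|+3|\Phi|)$. This $C$ is locally bounded in all of $\Delta$, because $k=\pm|f|^{1/2}\kappa$.

After a change of $v$ we have $\gamma=\gamma(u)$ and $\zeta=\partial_v$, so $\cD_1\ln|g(\zeta,\zeta)|=2p$. Therefore
\[
I\equiv|g(\zeta,\zeta)|\,E=2|g(\zeta,\zeta)|\int_\Sigma|s|^2
\]
is locally a function of $\rho$ in the timelike region, and
\begin{equation}\label{gr}
|dI/d\rho|\le C|f|^{-1/2}I .
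\end{equation}
On each component of this region, $I$ thus vanishes either everywhere or nowhere.

If $\xi$ is not timelike everywhere, each such component has a boundary point in $\Delta$, at which $f=0$. Near that point $f$ is a function of $\rho$ with a simple zero, so $|f|^{-1/2}$ is integrable. Moreover $I\to0$ there, since $s$ is smooth and $\zeta$ becomes null. Gronwall's inequality applied to \eqref{gr} gives $I=0$ on the component. If $\xi$ is timelike everywhere, there is only one component, and $s=0$ or $J=0$ on one fibre gives $I\equiv0$. In both cases $s$ and $J$ vanish on a dense set, hence everywhere.

\smallskip
{\it Step 5. The case $D\le4$.}\ Only $\eta=-1$ needs attention. For $N=1$, $\tr s=0$ means $s=0$.

For $N=2$, fix a fibre and suppose that its open subset $U=\{\psi\ne0\}$ is not empty. By \eqref{pt}, $\Phi\ne0$ on $U$. By \eqref{e1} and \eqref{orth}, $\Phi(|\Phi|^2)=0$, and applying $\cD_0$ gives $\psi(|\Phi|^2)=0$. Since $\Phi$ and $\psi$ form an orthogonal basis, $|\Phi|$ is locally constant on $U$. Put
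\[
e=\Phi/|\Phi|,\qquad \nu=\psi/|\psi|,\qquad \omega=|\psi|/|\Phi|,\qquad \bar\nabla_ee=\mu\nu .
\]
From $\dv\Phi=0$ we get $\bar\nabla_\nu e=0$. It follows that
\[
\dv\nu=-\mu,\qquad 2|s|^2=\mu^2|\Phi|^2,\qquad 2s\Phi=\mu|\Phi|^2\nu .
\]
The equations $\dv\psi=0$ and \eqref{pt} become $\nu(\omega)=\mu\omega$ and $\nu(\mu)=2\mu^2-\omega^2$. Hence
\[
\nu(\mu/\omega^2)=-1 .
\]
So a continuous function on $U$ decreases strictly along every orbit of $\psi$. But the flow of $\psi$ preserves $U$ and its finite area, which contradicts the Poincar\'e recurrence theorem. Thus $E=0$, and (ii) is proved.

\smallskip
{\it Step 6. Proof of {\rm(iii)}.}\ We work where $f\ne0$, now with $s=0$ and $\psi=0$. Let $\cal A$ be the class of vertical tensors generated from $h$, $h^{-1}$, $k$, $\Phi$, $\overline{\rm Ric}$ and functions of $u$ by sums, products, contractions and $\bar\nabla$. The operator $\cD_0$ annihilates $\cal A$. The operator $\cD_1$ maps $\cal A$ into itself, by \eqref{e3}, \eqref{aux} and the formulas for the variation of the connection and the curvature. Then \eqref{com} gives $\cL_\Phi T=0$ for all $T\in\cal A$.

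Put $\Phi_j=\cD_1^j\Phi\in\cal A$. From
\[
\cL_{\Phi_{j+1}}T=\cD_1\cL_{\Phi_j}T-\cL_{\Phi_j}\cD_1T
\]
it follows by induction that each $\cL_{\Phi_j}$ annihilates $\cal A$. In particular, the $\Phi_j$ are Killing vectors of the fibre which commute with $\Phi$. The dimension of their span $\mathfrak c_x$ is lower semicontinuous in $x$ and at most $N(N+1)/2$. It is therefore locally constant on an open dense set. There $\mathfrak c$ is a bundle preserved by $\cD_0$ and $\cD_1$, and Lemma 2 applies.

If the metric is analytic, a local parallel frame of $\mathfrak c$ continues analytically along every path in $\Delta$ by horizontal transport, which is complete because $\Sigma$ is compact. The properties required in Lemma 2 persist by analyticity. Since $\Delta$ is simply connected, $\mathfrak c$ extends to all of $\Delta$.

Finally, \eqref{Ram} with $J=0$ gives $(\cD_a+\theta_a)\Phi^\flat=0$. So if $\Phi$ vanishes on one fibre, it vanishes everywhere, and we may take $\mathfrak c=0$. Theorem 1 is proved.

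\medbreak
{\it Proof of Theorem 2.}\ The algebra $\mathfrak g$ preserves every $h(x)$, hence also $\kappa$ and $\tau$. On these tensors $\cD_a$ reduces to $\partial_a$, so locally they depend only on $\rho$ and $y$. At points where $\tau\ne0$, Eq.~\eqref{TF} is the equation of Lemma 1 with
\[
w=(\partial_\rho\tau+\tr\kappa^2+Q)/\tau .
\]
Since $(\rho_a\rho_b)^\circ\ne0$, this $w$ does not depend on $y$. By Condition A$'$ it is a smooth function on all of $\Delta$. Each ingredient of $w$ is annihilated by $\xi^aX_a$, so Lemma 1 gives $\zeta$.

By \eqref{Ram} and Condition C$'$, $(\cD_a+\theta_a)\Phi^\flat=0$, that is,
\[
\cD_a\Phi=-\rho_a(2\kappa+\tau)\Phi .
\]
In particular $\xi^a\cD_a\Phi=0$. Now $\mathfrak g$ is finite-dimensional, $\Phi(x)\in\mathfrak g$, and $\cD$ is a connection on $\Delta\times\mathfrak g$. Let $Y\in\mathfrak g$ be parallel along a curve with parameter $t$, and put $B=[Y,\Phi]$. Since $Y$ preserves $\kappa$,
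\[
\cD_tB=-(d\rho/dt)(2\kappa+\tau)B .
\]
The supremum over a fixed small ball in $\Sigma$ is a norm on $\mathfrak g$, and in this norm $\|dB/dt\|\le{\rm const}\,\|B\|$ locally in $t$. So $B$ vanishes either along the whole curve or nowhere on it. Hence the centralizers of $\Phi(x)$ in $\mathfrak g$ form a bundle $\mathfrak c$ preserved by $\cD$. Lemma 2, with $\Delta'=\Delta$, completes the proof.

\section{SPECIAL CASES}

\begin{description}
\item[(a)] {\it The theorem of \cite{BM}.} Take $\mathfrak g=0$, $h=\sum_i\e^{2\beta_i}ds_i^2$ and $\rho=\sum_iN_i\beta_i$, where $N_i$ are the dimensions of the factors and $\beta_i=\beta_i(\rho)$. Then $\tau=1$, $J=0$ and $S_{am}=0$. In \cite{BM} it is assumed that $f\ne0$, that $T_{uv}=0$, and that a combination $T^u_u+{\rm const}\cdot T^v_v$ is independent of $v$ (this is the combination used in the proof there). The equation $R_{uv}=0$ gives $\partial_v\alpha=0$. Then $f$ and $T^v_v$ do not depend on $v$, because the $vv$ component of the Einstein tensor does not contain $\gamma$. Hence $Q=(T^u_u-T^v_v)/f$ does not depend on $v$, and Theorem 2 applies. It also shows that the Killing vector is smooth across horizons of any order at which $Q$ is smooth, and that it exists when $f\equiv0$.

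\item[(b)] {\it Off-diagonal components.} In the same chain of internal spaces, let the $A_a$ be any Abelian or non-Abelian gauge fields directed along Killing vectors of the factors. Again $J=0$, so the second part of Condition C$'$ just says $T_{am}=0$. Theorem 2 then gives the extension anticipated in item 4.8 of \cite{BM}. The same holds for a flat torus with an arbitrary matrix $h_{mn}(\rho)$ and $\partial_\rho\det h\ne0$.

\item[(c)] {\it Sources.} Condition C is satisfied by a cosmological term, by scalar fields $\varphi(\rho)$ with any potential, and by a source-free electric field proportional to $\varepsilon_{ab}$. It is also satisfied by a perfect fluid moving along $\xi^aX_a$ whose density and pressure depend on $\rho$, and by sums of these sources.

\item[(d)] {\it Black holes.} If $\Delta$ meets a nondegenerate horizon, then $\xi$ is null there, and all parts of Theorem 1 apply, on both sides of the horizon. Neither a bifurcation surface nor an asymptotic condition is needed. All parts also apply to cosmological regions and to Euclidean metrics, where $\xi$ is spacelike, and to every case with $D\le4$.

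\item[(e)] {\it One umbilic fibre.} Suppose $N\ge2$ and $\kappa$ is proportional to the identity on one fibre with $f\ne0$. There $J=(1/N-1)\,\bar d\tau$, while $\dv J=0$ by \eqref{e2}. So $\tau$ is constant, $J=0$ on this fibre, and part (ii) applies.

\item[(f)] {\it Internal spaces without isometries.} Suppose that part (ii) applies and that one fibre has no Killing vector. Then $\Phi\equiv0$, the off-diagonal components are pure gauge, and $\zeta^aX_a$ is a global Killing vector. The metric is static wherever $\zeta$ is timelike.
\end{description}

\section{COMMENTS}

\noindent{\bf 4.1.}
For Lorentzian space-times the form \eqref{met} is a weak restriction. In double null coordinates any metric can locally be written in this form, with $g_{ab}dx^adx^b=-2\e^{2\Lambda}dx^+dx^-$ and $\Lambda=\Lambda(x,y)$. Thus \eqref{met} only asks that the one function $\Lambda$ be constant on the fibres.

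\medbreak\noindent{\bf 4.2.}
Where $f\ne0$ one can choose the gauge $A_v=0$. Condition B then says that $h=h(u,y)$, while $A_u(u,v,y)$ remains arbitrary. As in \cite{BM}, this condition cannot be dropped: Einstein-Rosen waves \cite{ER} with toroidal fibres are a counterexample.

\medbreak\noindent{\bf 4.3.}
For every $D\ge5$, some additional assumption is necessary in part (ii). Put $n=N+1$ and $t=v-y$, and consider
\begin{gather*}
ds_D^2=du^2+\e^{2u}\Bigl[-dv^2+dy^2+H\,dt^2+\sum_{i=1}^{N-1}(dz^i+Z^idu)^2\Bigr],\\
Z=\e^{-nu}(\cos t,\ \sin t,\ 0,\ldots,0),\qquad H=-\frac{\e^{-2nu}}{2n^2},
\end{gather*}
where $u>0$, and $y$ and $z^i$ have period $2\pi$. This is a wave of the gyraton type studied in \cite{FZ}.

To check that $R_{AB}=-ng_{AB}$, note that the hypersurfaces $u={\rm const}$ are flat. With $\ell=-\partial_v-\partial_y$ and $Z_t=\partial_tZ$, their shape operator is
\[
{\cal K}=1+\tfrac12H'\,\ell\otimes dt-\tfrac12\bigl[Z_t\otimes dt+\ell\otimes(Z_t\cdot dz)\bigr],
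\]
where products of $Z_t$ are Euclidean. It is divergence-free and $\tr{\cal K}=\tr{\cal K}^2=n$, so the Gauss and Codazzi constraints hold. The remaining equation is $(\partial_u-\cL_Z+n){\cal K}=n$. Since $\cL_Z{\cal K}=-\frac12|Z_t|^2\ell\otimes dt$, it reduces to
\[
\partial_uZ_t+nZ_t=0,\qquad H''+nH'+|Z_t|^2=0,
\]
and both equations are satisfied.

The fibres are flat tori with $h=\e^{2u}[(1+H)dy^2+dz^2]$, whose volume increases with $u$. The field $A_v=-H(1+H)^{-1}\partial_y$ preserves $h$. So Conditions A, B and C hold, with $\xi$ timelike everywhere. However, the $z$ component of $\Phi$ is proportional to $Z_t$ and depends on $y$. Hence $s\ne0$ on every fibre.

\medbreak\noindent{\bf 4.4.}
The wave just described still has the null Killing vector $\ell$. We have not determined whether some extra Killing vector exists for every solution not covered by part (ii); for these only part (i) is established. Nor have we proved that the local Killing vectors of part (iii) always combine into a global one when the metric is merely smooth. Degenerate horizons are covered only by Theorem 2, and critical points of $\rho$ by neither theorem.

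\medbreak\noindent{\bf 4.5.}
The conformal mapping used in \cite{BM} carries Theorem 1 over to scalar-tensor theories without other matter. Let the curvature enter the Lagrangian as $P(\phi)R$ with $P>0$, and let $\phi$ be a function on $\Delta$. The metric $P^{2/(D-2)}ds_D^2$ again has the form \eqref{met}, with $\rho$ replaced by $\rho+\ln P$, and its source is a scalar field. Suppose that it satisfies Conditions A and B and that $\phi$ is constant along the level lines of $\rho+\ln P$. Then Condition C holds, and Theorem 1 applies. The resulting Killing vectors preserve $\phi$, and hence the original metric as well.

\end{document}
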